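# Selection of the scenario of advective washing-out of weak localized patterns under frozen parametric disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frozen parametric disorder excites localized patterns in the modified Kuramoto–Sivashinsky equation, and an imposed advection suppresses them. Goldobin found two scenarios of this suppression numerically, one stationary and one oscillatory. We determine from the full equation which of them a weak pattern follows. In a layer open to the through-flow, the stationary scenario is impossible, however long the layer is. For layers whose length is any fixed multiple of the upstream localization length, we prove that the oscillatory scenario occurs, give its five bifurcation points explicitly, and exclude other attractors. For white-noise disorder with sparse patterns, this holds with probability tending to one. The critical advection is then exponentially distributed, with a mean that depends only on the noise strength. The stationary scenario reappears when a short layer is closed into a ring.

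## 1. Introduction

Frozen disorder localizes the eigenstates of linear conservative systems [1]. In a dissipative medium kept below its instability threshold it has a related effect: rare favourable fluctuations of the parameters excite isolated nonlinear patterns. Goldobin and Shklyaeva [2] described such patterns in thermal convection and showed that a weak through-flow stretches them far upstream. A stronger through-flow destroys them [3].

Suppression by drift has also been studied for population models of second order in space [4]. Closer to our problem, Goh and Scheel [5] proved a local Hopf theorem for the Cahn–Hilliard equation with drift, under spectral hypotheses which they verified for a wide unstable region. The unstable regions created by disorder belong to the opposite regime, since most of them are barely unstable.

### Localized patterns in a layer with through-flow

Large-scale convection in a porous layer obeys [2, 6]

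$$
\theta_t+u\theta_x=J_x,\qquad J=\hat H\theta_x+\theta_x^3,\qquad \hat H=-\partial_x^2-q(x). \tag{1}
$$

Here $\theta$ is the temperature perturbation and $u>0$ is the advection velocity. The local supercriticality is $q=q_0+\xi(x)$, where $q_0<0$ and $\xi$ is Gaussian white noise with covariance $2\sigma^2\delta(x-x')$. We measure $x$, $t$ and $u$ in units of $|q_0|^{-1/2}$, $q_0^{-2}$ and $|q_0|^{3/2}$. Equation (1) keeps its form, with

$$
q=-1+\eta\,\xi_1(x),\qquad \eta^2=2\sigma^2|q_0|^{-3/2},
$$

where $\xi_1$ is white noise of unit intensity.

The simulations in [3] revealed two scenarios as $u$ grows.

- **Scenario I.** The pattern stays steady and vanishes at a pitchfork bifurcation, beyond which the trivial state is stable.
- **Scenario II.** A tangent bifurcation of cycles (T) is followed by a homoclinic gluing (Sh), a subcritical Hopf bifurcation (H), a pitchfork of unstable states (P), and a supercritical Hopf bifurcation at $u_{\rm cr}$.

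That paper noticed that its sample of scenario II lies near a symmetric Takens–Bogdanov point. It also proposed a two-mode model, which has no error control, lacks the last Hopf bifurcation, and assigns typical weak patterns to scenario I. The pattern characteristics tested in its simulations predicted neither the scenario nor $u_{\rm cr}$.

We study an *open layer* $-L<x<L$, with

$$
\theta_x(\pm L)=0,\qquad (J-u\theta)|_{-L}=0,\qquad J|_{L}=0. \tag{2}
$$

The last two conditions are those of Danckwerts [7]: fluid enters at the reference temperature, and heat leaves only with the fluid. They match the tails of a steady pattern in an infinite layer, for which $J=u\theta$ and $\theta$ decays quickly downstream [2]. Solutions are understood in the weak sense:

$$
\langle v,\theta_t\rangle+\langle v_x,\hat H\theta_x+\theta_x^3\rangle+u\langle v,\theta_x\rangle+u\,(v\theta)|_{-L}=0 \tag{3}
$$

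for all $v\in H^2$ with $v_x(\pm L)=0$, where $\langle v,w\rangle=\int vw\,dx$.

Firstly, we exclude scenario I for weak patterns in an open layer. Secondly, we state the full bifurcation scenario and its statistics. Thirdly, we prove these statements with an asymptotically exact reduction of (1), which also shows how periodic boundary conditions restore scenario I.

## 2. The scenario of washing-out

### 2.1. Weak patterns

Let $V(x)$ be bounded and exponentially decaying, and let the operator $-\partial_x^2+1-V$ on the line have lowest eigenvalue $0$. Thus $V$ is an excitation centre exactly at threshold. For a distribution $r$ with a continuous primitive, put

$$
|r|_*=\sup_{|x-y|\le1}\Big|\int_x^y r\Big|.
$$

The *weak-pattern limit* is any sequence of layers with

$$
q=-1+V+r,\qquad |r|_*\to0,\qquad L\to\infty,
$$

for which the lowest Dirichlet eigenvalue $-\epsilon$ of $\hat H$ is negative. Our conclusions hold for all sufficiently late members of such a sequence. The sign $\simeq$ means that the ratio tends to 1, and $c,C$ denote positive constants that are uniform along the sequence. Appendix C shows that white noise produces this situation as $q_0\to-\infty$.

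Let $\phi>0$ be the normalized ground state of $\hat H$. A partition of unity and integration by parts give

$$
\Big|\int r\,vw\Big|\le C|r|_*\|v\|_{H^1}\|w\|_{H^1}. \tag{4}
$$

So $r$ is a small form perturbation of an operator with a simple isolated ground state. It follows that $\epsilon\to0$, that $\phi$ converges in $H^1$, and that for a fixed $g>0$

$$
\langle v,\hat Hv\rangle\ge g\|v\|_{H^1}^2\quad(v\perp\phi),\qquad \|e^{|x|/2}\phi\|_{H^1}\le C. \tag{5}
$$

The second bound is Agmon's estimate [8]. Define

$$
m=\int\phi,\quad \nu=\int\phi^4,\quad S(x)=\frac1m\int_{-L}^x\phi,\quad b=\int S(1-S)\,dx,\quad u_*=\frac{2\epsilon}{m^2}.
$$

The numbers $m,\nu,b$ have finite positive limits, and $u_*\to0$. All of them are properties of the system without advection.

### 2.2. Absence of scenario I

**Theorem 1.** *Consider the weak-pattern limit, with no relation imposed between $L$ and $\epsilon$. Let $u>0$ be any value at which the linearization of (1), (2) about $\theta=0$ has a zero eigenvalue $\lambda$. Then this eigenvalue is simple, and*

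$$
u\simeq u_*,\qquad \frac{d\lambda}{du}\simeq\frac1{2b}>0. \tag{6}
$$

*The trivial state is therefore unstable just above $u$, and scenario I cannot occur.*

*Proof.* Let $\theta$ be a real zero mode and $\psi=\theta_x$. The flux $J-u\theta$ is constant, so (2) gives $\hat H\psi=u\theta$ and $\theta(L)=0$. Multiplying by $e^{2\gamma x}\psi$ with $\gamma\ge0$, we obtain

$$
\langle e^{\gamma x}\psi,\hat He^{\gamma x}\psi\rangle-\gamma^2\|e^{\gamma x}\psi\|_2^2
=-\frac u2e^{-2\gamma L}\theta(-L)^2-u\gamma\|e^{\gamma x}\theta\|_2^2\le0. \tag{7}
$$

For $\gamma=0$, (5) and (7) give $g\|\psi-\langle\phi,\psi\rangle\phi\|_2^2\le\epsilon\langle\phi,\psi\rangle^2$. Hence the kernel is one-dimensional. With the normalization $\langle\phi,\psi\rangle=1$, we have $\|\psi-\phi\|_2\le C\sqrt\epsilon$.

Now fix $0<\gamma<\min(1/2,\sqrt g)$. Since $\langle v,\hat Hv\rangle\ge g\|v\|_2^2-(g+\epsilon)\langle\phi,v\rangle^2$ for all $v$, (7) gives

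$$
(g-\gamma^2)\|e^{\gamma x}\psi\|_2^2\le(g+\epsilon)\langle e^{\gamma x}\phi,\psi\rangle^2\le C.
$$

Therefore $\theta=-\int_x^L\psi$ satisfies $\theta+m(1-S)\to0$ pointwise, and

$$
|\theta|\le Ce^{-\gamma x}\quad(x\ge0),\qquad |\theta|\le C(1+|x|^{1/2})\quad(x<0).
$$

By (3), the adjoint zero mode $w$ obeys $\hat Hw_x=-uw$ and $w(-L)=0$. This is the mirror image of the problem just considered. So $w$ satisfies the mirrored bounds, and $w-mS\to0$ pointwise. These bounds justify passing to the limit in the integrals:

$$
\langle w,\theta\rangle\simeq-m^2b,\qquad \langle w,\psi\rangle\simeq m^2/2,\qquad \langle\phi,\theta\rangle\simeq-m^2/2 .
$$

The identity $-\epsilon=\langle\phi,\hat H\psi\rangle=u\langle\phi,\theta\rangle$ gives $u\simeq u_*$. Since $\langle w,\theta\rangle\ne0$, the eigenvalue is algebraically simple. First-order perturbation theory in (3) gives $d\lambda/du=-\langle w,\psi\rangle/\langle w,\theta\rangle\simeq1/(2b)$. ∎

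The zero mode has a tail of length $1/u$ upstream, and the adjoint mode has one downstream. They overlap only in the core of the pattern, so they are almost orthogonal. This places every weak pattern near a double zero eigenvalue.

### 2.3. Bifurcation scenario

Let $\ell$ be the half-length of the layer in units of the upstream localization length $1/u_*$. Put

$$
\alpha=\frac1{(1-e^{-\ell})^2},\qquad \beta=4\Big(1-\frac{\ell}{e^\ell-1}\Big),\qquad \Delta=\frac{2b}{\beta}\,u_*^2. \tag{8}
$$

For long layers, $\alpha\to1$ and $\beta\to4$ exponentially fast.

**Theorem 2.** *Consider the weak-pattern limit with $u_*L\to\ell\in(0,\infty)$, and fix any $M>1$. In the range $u_*/M\le u\le Mu_*$, problem (1), (2) has exactly five bifurcation values, $u_{\rm T}<u_{\rm Sh}<u_{\rm H}<u_{\rm P}<u_{\rm cr}$. Their types are those of scenario II. They satisfy $u_{\rm P}\simeq u_*$ and*

$$
u_{\rm cr}-u_{\rm P}\simeq\Delta,\quad
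u_{\rm P}-u_{\rm H}\simeq\frac\Delta2,\quad
u_{\rm P}-u_{\rm Sh}\simeq\frac{5\Delta}7,\quad
u_{\rm P}-u_{\rm T}\simeq\frac{\Delta}{3k_{\rm T}-1}, \tag{9}
$$

*where $k_{\rm T}\approx0.752$ is the universal constant recalled in Section 3.3. For every other $u$ in the range, each solution tends to the trivial state or to one of the regimes below.*

| Range | Steady patterns | Cycles |
|---|---|---|
| $u<u_{\rm T}$ | two, stable | none |
| $u_{\rm T}<u<u_{\rm Sh}$ | two, stable | one stable, one unstable |
| $u_{\rm Sh}<u<u_{\rm H}$ | two, stable | one stable, two unstable |
| $u_{\rm H}<u<u_{\rm P}$ | two, unstable | one stable |
| $u_{\rm P}<u<u_{\rm cr}$ | none | one stable |
| $u>u_{\rm cr}$ | none | none |

*The trivial state is unstable for $u<u_{\rm cr}$ and stable for $u>u_{\rm cr}$. The frequency at $u_{\rm cr}$, and the temperature difference $[\theta]$ across a steady pattern at fixed $u/u_*<1$, are*

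$$
\omega\simeq\sqrt{\alpha b/\beta}\;u_*^{5/2},\qquad [\theta]^2\simeq\frac{m^4}{2\nu}(u_*-u). \tag{10}
$$

For white noise, we take a sample of the medium whose length is the mean distance between excitation centres (Appendix C makes this precise). As in [3], we cut out a cell around each centre. Our cells are open and have $L=\Lambda\eta^{-2}$, with any fixed $\Lambda>0$.

**Theorem 3.** *Let $q_0\to-\infty$ at fixed $\sigma$. With probability tending to one, every centre in the sample follows the scenario of Theorem 2, with*

$$
m^2\to\pi^2/2,\qquad \nu\to1/3,\qquad b\to7\zeta(3)/\pi^2 .
$$

*The critical values of different centres are asymptotically independent. In the original units,*

$$
\operatorname{Prob}(u_{\rm cr}>u)\to\exp\Big(-\frac{\pi^2u}{2\sigma^2}\Big). \tag{11}
$$

The mean of this law is $2\sigma^2/\pi^2$, independently of $q_0$. Theorem 2 is proved in the next section, and Theorem 3 in Appendix C.

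## 3. Model reduction

### 3.1. Derivation of the reduced equations

Introduce

$$
X=u_*x,\qquad \tau=u_*^2t,\qquad U=u/u_*,\qquad \theta=(u_*m^4/\nu)^{1/2}\,\Theta .
$$

Split the field into a step across the core and a remainder:

$$
\Theta=jS+R,\qquad j=j(\Theta)=m\langle\phi,\Theta_x\rangle,\qquad R_x\perp\phi .
$$

Split the test function in the same way, $v=j(v)S+R_v$. Then (3) becomes, exactly,

$$
\int v\Theta_\tau\,dX+a(v,\Theta)+\frac{m^4}{\nu}\langle v_x,\Theta_x^3\rangle=0, \tag{12}
$$

$$
a(v,\Theta)=\frac1{u_*}\langle \partial_xR_v,\hat H\partial_xR\rangle-\frac12\,j(v)\,j+U\big(\langle v,\Theta_x\rangle+(v\Theta)|_{-L}\big).
$$

On the scale $X$, the function $S$ tends to a unit step. Thus $j$ becomes the jump $\Theta_+-\Theta_-$, where $\Theta_\pm=\Theta(\pm0)$. The limit of (12) is

$$
\int_{X\ne0}(v\Theta_\tau+v_X\Theta_X+Uv\Theta_X)\,dX+U(v\Theta)|_{-\ell}
+U\frac{v_++v_-}{2}\,j+(v_+-v_-)\Big(j^3-\frac j2\Big)=0. \tag{13}
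$$

Put

$$
f=\mu j-j^3,\qquad \mu=(1-U)/2 .
$$

Integration by parts turns (13) into $\Theta_\tau+U\Theta_X=\Theta_{XX}$ for $X\neq0$, with

$$
\begin{aligned}
\Theta_X|_{+0}&=-f, & \Theta_X|_{\ell}&=0,\\
(\Theta_X-U\Theta)|_{-0}&=-f-U\Theta_+,\qquad & (\Theta_X-U\Theta)|_{-\ell}&=0 .
\end{aligned} \tag{14}
$$

Let $\|\cdot\|_0$ be the norm of $L^2(dX)$, and let $\mathcal Y$ be the space of test functions with the norm

$$
\|\Theta\|_{\mathcal Y}^2=\|\Theta\|_0^2+j^2+u_*^{-1}\|R_x\|_{H^1(dx)}^2 .
$$

The following lemma, proved in Appendix A, justifies the reduction.

**Lemma.** *Let $u_*L\to\ell$, and let $U$ tend to a finite positive limit.*

*(a) The stability and invariant manifold theorems for semilinear parabolic equations apply to (12) in $\mathcal Y$, with uniform constants. The cubic term converges to that of (13). Linearizations about convergent states bounded in $\mathcal Y$ converge in the norm-resolvent sense.*

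*(b) Each hyperbolic steady state of (14) is the limit of a locally unique steady state of (12) with the same number of unstable modes.*

*(c) Equation (12) has a global attractor, on which closeness in $\|\cdot\|_0$ implies closeness in $\mathcal Y$, uniformly. Any sequence of complete trajectories on these attractors has a subsequence converging, locally uniformly in $\tau$, to a bounded complete trajectory of (14) with Lipschitz $j(\tau)$.*

### 3.2. Dynamics of the reduced model (14)

The downstream part is the Neumann problem for $e^{UX}\partial_Xe^{-UX}\partial_X$ on $(0,\ell)$, forced by $f$ at $X=0$. Its eigenvalues are $-p_n$, where $p_0=0$ and $p_n=U^2/4+(\pi n/\ell)^2$ for $n\ge1$. For time dependence $e^{\lambda\tau}$, the eigenfunction expansion gives

$$
\Theta_+=G(\lambda)f,\qquad G(\lambda)=\sum_{n\ge0}\frac{c_n}{\lambda+p_n}.
$$

The $c_n$ are the squared values at $0$ of the eigenfunctions normalized with weight $e^{-UX}$. They are positive and bounded.

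Removing a factor $e^{UX}$ and reflecting $X$ turns the upstream part into the same problem, so $\Theta_-=-G\,(f+U\Theta_+)$. Hence

$$
j=W(\lambda)f,\qquad W=2G+UG^2. \tag{15}
$$

**Steady states.** Solvability of the two Neumann problems requires $f=0$ and $\Theta_+=0$. Thus $\Theta=0$ downstream and $\Theta=-je^{UX}$ upstream, with $j=0$ or $j^2=\mu$.

**Stability.** Nonzero eigenvalues with $\operatorname{Re}\lambda\ge0$ solve $f'(j)W(\lambda)=1$. Zero is an eigenvalue only if $f'(j)=0$.

If $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda>0$, then $-\pi/2<\arg G<0$, so $\operatorname{Im}W<0$. On the positive real axis, $W$ decreases from $\infty$ to $0$. A steady state is therefore stable if $f'(j)<0$, and has exactly one unstable mode if $f'(j)>0$. In particular, the patterns $j=\pm\sqrt\mu$ are stable for all $U<1$, and the trivial state is stable for all $U>1$.

**Global behaviour.** Appendix B gives a Lyapunov function for (14). For $U\ge1$, the only bounded complete trajectory is $\Theta=0$. For $U<1$, every other such trajectory tends to one of the two patterns as $\tau\to+\infty$.

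**The point $U=1$.** Here the linear part of $f$ vanishes, and the downstream part drives the upstream part without feedback. Each part has a simple zero eigenvalue, and the remaining spectrum lies below $-1/4$. So the zero eigenvalue is double for every $\ell$.

To expand $W$, note that $1/G=z(0)$, where $z=-\Theta_X/\Theta$ obeys $z_X=z+z^2-\lambda$ and $z(\ell)=0$. Solving in powers of $\lambda$ gives

$$
1/G=(1-e^{-\ell})\lambda-(1-2\ell e^{-\ell}-e^{-2\ell})\lambda^2+O(\lambda^3).
$$

With $\alpha$ and $\beta$ from (8), this yields

$$
W=\frac{\alpha}{\lambda^2}+\frac{\alpha\beta}{\lambda}+O(1). \tag{16}
$$

The double pole shows that the two zero modes form a Jordan block.

### 3.3. Return to the full equation: proof of Theorem 2

By passing to subsequences, it suffices to consider convergent $U$.

**Step 1: the limit of $U$ differs from 1.** If the limit exceeds 1, Lemma (c) and Section 3.2 show that the attractor shrinks to the trivial state. That state is uniformly stable, so it is the whole attractor.

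If the limit is below 1, the three steady states persist by Lemma (b). A complete trajectory that always stays near $0$ is $0$, by hyperbolicity. Any other trajectory on the attractor is at some instant a fixed distance from $0$. By Lemma (c) it then follows a nonzero trajectory of (14), and is caught by a stable pattern. Since every $\omega$-limit set lies in the attractor, every solution tends to one of the three steady states. The relation $j^2=\mu$ gives $[\theta]$ in (10).

**Step 2: centre manifold for $U\to1$.** By Lemma (a), equation (12) has an attracting, odd, two-dimensional invariant manifold in a neighbourhood of fixed size. It has any prescribed finite smoothness, with uniform bounds. By Lemma (c) the attractor shrinks to $0$. Hence all solutions eventually stay in this neighbourhood and approach trajectories on the manifold.

Let $A$ be the linear operator of (12), and let $\Pi$ be the spectral projection for its two eigenvalues near zero. Write their characteristic polynomial as $\lambda^2-\mu_2\lambda-\mu_1$. Use the coordinates

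$$
y=j(\Pi\Theta),\qquad y_1=j(A\Pi\Theta).
$$

They are independent because $\alpha\neq0$ in (16).

In the reduced model at $U=1$, the forcing $f=-j^3$ enters the equations for $y$ and $y_1$ with the Laurent coefficients of (16). To cubic order, $\dot y=y_1-\alpha\beta y^3$ and $\dot y_1=-\alpha y^3$. The cubic coefficients for (12) converge to these values, since they involve only $\Pi$ and the cubic term. The flow on the manifold is thus

$$
\ddot y=\mu_1y+\mu_2\dot y-a_1y^3-a_2y^2\dot y+\cdots,\qquad a_1\to\alpha,\quad a_2\to3\alpha\beta . \tag{17}
$$

The dots stand for the terms $y\dot y^2$, $\dot y^3$ and odd terms of higher order.

**Step 3: the linear coefficients.** In the reduced model, $\mu W=1$ and (16) give $\mu_1=\alpha\mu+O(\mu^2)$ and $\mu_2=\alpha\beta\mu+O(\mu^2)$. For (12), the functions $\mu_{1,2}(U)$ are analytic and bounded in a fixed disc around $U=1$. They therefore converge to those of the reduced model together with their derivatives. In particular, $\mu_1$ has a single zero $U_{\rm P}\to1$.

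The scenario depends on the sign of $\mu_2(U_{\rm P})$, which tends to zero. Theorem 1 supplies its leading term. In the present units, (6) reads $d\lambda/dU\simeq1/(2bu_*)$. Differentiating the characteristic equation at $\lambda=0$ gives

$$
\mu_2(U_{\rm P})=-\frac{d\mu_1/dU}{d\lambda/dU}\simeq\alpha bu_*>0 .
$$

With $s=(U_{\rm P}-U)/2$, we conclude that

$$
\mu_1=(\alpha+o(1))\,s,\qquad \mu_2=(\alpha+o(1))\,bu_*+(\alpha\beta+o(1))\,s. \tag{18}
$$

**Step 4: unfolding.** We use the known classification of the symmetric Takens–Bogdanov point [9–11], which was applied to convection in [12]. For a smooth odd family (17) with $a_1,a_2>0$, the only bifurcations in a fixed neighbourhood of the origin are:

- a pitchfork on $\mu_1=0$;
- a supercritical Hopf bifurcation on $\mu_2=0$, $\mu_1<0$;
- three bifurcations on $C^1$ curves $\mu_2=(k+o(1))(a_2/a_1)\mu_1$, $\mu_1>0$. These are a subcritical Hopf bifurcation of the nontrivial states ($k=1$), a double homoclinic loop ($k=4/5$), and a tangent bifurcation of cycles ($k=k_{\rm T}\approx0.752$).

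The six regions between these curves have the phase portraits listed in Theorem 2. Our family is embedded in such a two-parameter family by shifting $\mu_2$. The neighbourhoods and error terms are uniform, because the derivatives of (17) are uniformly bounded and $a_1,a_2$ stay away from zero.

The path (18) has slope $\beta$ in the $(\mu_1,\mu_2)$ plane and passes above the origin. The three curves have slopes $3k\beta>\beta$. Each is therefore crossed exactly once, at

$$
s\simeq\frac{bu_*}{\beta(3k-1)} .
$$

The supercritical Hopf line is crossed at $s\simeq-bu_*/\beta$, where the squared frequency is $-\mu_1\simeq\alpha bu_*/\beta$. Since $u_{\rm P}-u=2u_*s$ and $\tau=u_*^2t$, we obtain (9) and the frequency in (10). ∎

### 3.4. Periodic layer

The sample analysed in detail in [3] had periodic boundary conditions. These feed the downstream field back into the upstream side, which removes the double zero.

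**Proposition.** *Consider the weak-pattern limit with periodic conditions, zero mean temperature, and $u_*L\to\ell\in(1,\pi\coth\pi)$. For $U$ in compact subsets of $(0,\pi/\ell)$, the steady patterns remain stable until they vanish at a supercritical pitchfork, whose position tends to the root of $U\coth U\ell=1$. Beyond it the trivial state is stable.*

*Proof.* Parts (a) and (b) of the Lemma hold with the boundary terms omitted. The limit problem on the circle is

$$
\Theta_\tau+U\Theta_X=J_X,\qquad \Theta_X=J+j\,\delta(X),\qquad \tfrac12(J_++J_-)=j^3-\tfrac12 j.
$$

Expand in Fourier modes with $k=\pi n/\ell$. The characteristic equation at a steady state $j_0$ is

$$
F(\lambda)=\tfrac12-3j_0^2,\qquad 
F(\lambda)=\frac1{2\ell}\Big(1+\sum_{k\ne0}\frac{\lambda+iUk}{\lambda+iUk+k^2}\Big),
$$

with the terms $\pm k$ paired. Here $F(0)=\frac U2\coth U\ell$, and the patterns have $j_0^2=\frac12-F(0)$. The restriction on $\ell$ places the zero of $j_0$ in $0<U<\pi/\ell$. In this range, for $\omega>0$,

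$$
\operatorname{Im}F(i\omega)=\frac\omega\ell\sum_{k>0}\frac{k^2(k^4-U^2k^2+\omega^2)}{[k^4+(\omega+Uk)^2]\,[k^4+(\omega-Uk)^2]}>0,
$$

and the same sum shows that $F'(0)>0$.

For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}F>0$, and $|F|\to\infty$ as $|\lambda|\to\infty$. As a real number $h$ increases from $0$, a root of $F(\lambda)=h$ can thus enter the right half-plane only once, through $\lambda=0$ at $h=F(0)$. The patterns have $h=F(0)-2j_0^2$ and are stable. The trivial state is stable when $F(0)>1/2$. The pitchfork has a simple eigenvalue, a transversal crossing and a nonzero cubic coefficient, so it persists for (1). ∎

In the original units, the condition $U\ell<\pi$ reads $uL<\pi|q_0|$. This agrees qualitatively with the observation in [3] that, in cells of fixed length, weaker patterns more often end at a pitchfork. The statistics in [3] were collected at $\eta\approx0.6$, so we do not expect quantitative agreement.

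## 4. Conclusion

We have determined how advection suppresses weak localized patterns of the full equation (1).

Firstly, in an open layer they never disappear at a pitchfork, however long the layer is. Secondly, the reason is that the direct and adjoint modes extend to opposite sides of the centre. This puts every weak pattern near a symmetric Takens–Bogdanov point, and the small overlap $b>0$ fixes the side on which the point is passed. The whole of scenario II follows, including the final Hopf bifurcation, with the universal spacing (9). Thirdly, $u_{\rm cr}\simeq2\epsilon/m^2$ is predicted by the system without advection, and for white noise it obeys the law (11). Fourthly, weak patterns do follow scenario I on a short ring.

The results are asymptotic. Theorem 2 takes $\epsilon\to0$ at fixed $\ell$ and $M$, whereas Theorem 1 is uniform in the length and in $u$. Strong patterns and interacting centres are not covered.

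## Appendix A. Justification of the reduction

We identify the intervals $|X|<u_*L$ with $|X|<\ell$ by a stretching that tends to the identity.

**Uniform estimates.** Note that $\|R_X\|_0^2=u_*^{-1}\|R_x\|_2^2$. For $0<h\le\ell$,

$$
|j|+\|\Theta\|_\infty\le C\big(h^{-1/2}\|\Theta\|_0+h^{1/2}\|R_X\|_0\big).
$$

For $h\ge u_*$, the bound on $j$ follows by comparing the averages of $\Theta$ over $-h<X<0$ and $0<X<h$, since the corresponding averages of $S$ differ by at least $c$. For $h<u_*$, it follows from $j=-m\langle\phi_x,\Theta\rangle$. The bound on $\Theta$ then follows by comparison with a local average.

Optimizing in $h$, and using $\int\Theta_x^4\,dx=-3\int\Theta\Theta_x^2\Theta_{xx}\,dx$, we get

$$
|j|+\|\Theta\|_\infty\le C\|\Theta\|_0^{1/2}\|\Theta\|_{\mathcal Y}^{1/2},\qquad
\|\Theta_x\|_{L^4(dx)}\le C\|\Theta\|_0^{1/4}\|\Theta\|_{\mathcal Y}^{3/4}. \tag{A.1}
$$

Also $\int|\Theta_x|\,dx\le C\|\Theta\|_{\mathcal Y}$. The advective part of $a(\Theta,\Theta)$ equals $\frac U2[\Theta(L)^2+\Theta(-L)^2]$. With (4), (5) and (A.1), this gives

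$$
|a(v,\Theta)|\le C\|v\|_{\mathcal Y}\|\Theta\|_{\mathcal Y},\qquad 
a(\Theta,\Theta)\ge c\|\Theta\|_{\mathcal Y}^2-C\|\Theta\|_0^2. \tag{A.2}
$$

So $A$ is uniformly sectorial. For $0<\tau\le1$, the adjoint semigroup maps $\mathcal Y^*$ into $L^2$ with norm $O(\tau^{-1/2})$, and into $\mathcal Y$ with norm $O(\tau^{-1})$. By duality and (A.1), the cubic term $N$ satisfies

$$
\|e^{\tau A}N(\Theta)\|_{\mathcal Y}\le C\tau^{-7/8}\|\Theta\|_{\mathcal Y}^3 .
$$

The associated trilinear map and the linear term $\partial A/\partial U$ obey analogous bounds. The singularity is integrable. The contraction proofs of local existence, smoothing, stability and invariant manifolds [13] use only such bounds and the spectral splitting, so their constants are uniform.

**Convergence.** A sequence bounded in $\mathcal Y$ has a subsequence along which $j$ converges and $R$ converges both uniformly and weakly in $H^1(dX)$.

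Take a test function consisting of a step and a smooth function $R_v(X)$ whose derivative vanishes near $0$ and $\pm\ell$. Such functions are dense among the test functions of (13). Replace the step by $S$. The overlap of $R_v'$ with $\phi$ is exponentially small, so up to a negligible error the first term of $a$ is $\langle R_v',\hat HR_x\rangle$. The four parts of $\hat H=1-\partial_x^2-V-r$ contribute, respectively,

$$
\int R_v'R_X\,dX,\qquad O(u_*),\qquad O(e^{-c/u_*}),\qquad O(|r|_*).
$$

The last estimate uses (4).

In the advective term, $\int S\,dS=1/2$ produces $(v_++v_-)j/2$. Since $\|R_x\|_{H^1}=O(u_*^{1/2})$, the cubic term tends to $j(v)j^3$, for any sequences $v,\Theta$ bounded in $\mathcal Y$. This proves the passage from (12) to (13).

For large real $z$ and $g_n\rightharpoonup g_\infty$ in $L^2$, (A.2) bounds $(z-A)^{-1}g_n$ in $\mathcal Y$. These functions therefore converge strongly in $L^2$ to the unique solution of the limit equation. The limit resolvent is compact, so the resolvents converge in norm. Linearizing about a nonzero state only adds a bounded, nonnegative, convergent form. This proves (a).

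For (b), approximate a steady state of (14) by functions of the same special type. The same estimates make the residual of (12) arbitrarily small in $\mathcal Y^*$. By (a) and (A.2), the linearization is uniformly invertible from $\mathcal Y$ to $\mathcal Y^*$. The contraction principle gives the steady state.

**Attractors.** Put $v=\Theta$ in (12), and use

$$
|j|\le C\|\Theta_x\|_{L^4},\qquad \|\Theta\|_0^2\le C\big(\Theta(-L)^2+j^2+\|R_X\|_0^2\big).
$$

This yields $\frac d{d\tau}\|\Theta\|_0^2+c\|\Theta\|_{\mathcal Y}^2\le C$. Since the cubic term is monotone, the difference $D$ of two solutions obeys

$$
\int DD_\tau\,dX+c\|D\|_{\mathcal Y}^2\le C\|D\|_0^2. \tag{A.3}
$$

After a transient, every unit time interval contains an instant with $\|\Theta\|_{\mathcal Y}\le C$. Smoothing gives $\|\Theta_\tau\|_0\le C$ a fixed short time later. Applied to time shifts, (A.3) propagates this bound over any fixed time. Hence $\|\Theta_\tau\|_0\le C$ at all late times, and (A.3) gives $\|D\|_{\mathcal Y}^2\le C\|D\|_0$.

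In particular $\|\Theta\|_{\mathcal Y}\le C$, so a global attractor exists. A second use of smoothing gives $\|\Theta_\tau\|_{\mathcal Y}\le C$ on it. The Arzelà–Ascoli theorem and the convergence of (12) to (13) prove (c). ∎

## Appendix B. Lyapunov function for the reduced model

The construction is in the spirit of Popov's theory of absolute stability [14]. We realize (15) as a family of damped oscillators driven by the potential force $f$.

Take a bounded complete trajectory with Lipschitz $j$. The two eigenfunction expansions give $\Theta_+=\sum c_ny_n$ and $\Theta_-=-\sum c_kz_k$, where

$$
\dot y_n+p_ny_n=f,\qquad \dot z_k+p_kz_k=f+U\Theta_+ .
$$

There are bounded functions $y_{kn}$ such that

$$
\dot y_{kn}+p_ky_{kn}=y_n,\qquad z_k=y_k+U\sum_nc_ny_{kn}.
$$

For $k\ge1$, take the unique bounded solutions of the first equation. For $k=0$ and $n\ge1$, take $y_{0n}=(y_0-y_n)/p_n$. Then define $y_{00}$ by the second equation, which implies $\dot y_{00}=y_0$. Thus

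$$
j=2\sum c_ny_n+U\sum c_kc_ny_{kn},\qquad \ddot y_{kn}+(p_k+p_n)\dot y_{kn}+p_kp_ny_{kn}=f .
$$

Define

$$
E=\sum c_np_ny_n^2+\frac U2\sum c_kc_n\big(\dot y_{kn}^2+p_kp_ny_{kn}^2\big)-\frac\mu2j^2+\frac14j^4 .
$$

The functions $y_n,\dot y_n$ are $O((1+p_n)^{-1})$, and $y_{kn},\dot y_{kn}$ are $O((1+p_k)^{-1}(1+p_n)^{-1})$. We may therefore differentiate term by term:

$$
\dot E=-2\sum c_n\dot y_n^2-U\sum c_kc_n(p_k+p_n)\dot y_{kn}^2\le0 .
$$

If $E$ is constant, then $f=\dot y_0=0$ and $y_n=0$ for $n\ge1$. Boundedness of $y_{00}$ forces $y_0=0$, so the trajectory is steady.

By LaSalle's principle, every nonsteady trajectory runs from one steady state to another with lower $E$. We have $E=0$ at the trivial state and $E=-\mu^2/4$ at the two patterns. This gives the global statements of Section 3.2.

## Appendix C. White-noise disorder: proof of Theorem 3

The shape $2\operatorname{sech}^2x$ of the optimal fluctuation is classical [15]. We use the rigorous results of Dumaz and Labbé [16, Theorems 1 and 2], with their parameter $a_L$ equal to $\eta^{-4/3}$. In our units, they provide a sample length $\mathcal L=\exp[(8/3+o(1))\eta^{-2}]$ with the following properties as $\eta\to0$.

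1. Let $E_i$ be the Dirichlet eigenvalues of $\hat H$ on $(0,\mathcal L)$, and let $x_i$ be the points where the eigenfunctions have maximal modulus. The pairs $(4E_i/\eta^2,\,x_i/\mathcal L)$ converge in law to a Poisson process with intensity $e^s\,ds\,dt$ on $\mathbb R\times[0,1]$.
2. Around $x_i$, the modulus of the eigenfunction converges to $2^{-1/2}\operatorname{sech}x$, and $\eta\int_{x_i}^{x_i+x}\xi_1$ converges to $2\tanh x$. The convergence is locally uniform, in probability.
3. With probability tending to one, the eigenfunction is bounded by $Ce^{-(1-o(1))|x-x_i|}$.

The excitation centres are the $x_i$ with $E_i<0$. In the limit, their number is Poisson with mean 1, and the values $4|E_i|/\eta^2$ are independent standard exponential variables.

We must show that $r=\eta\xi_1(x_i+\cdot)-2\operatorname{sech}^2$ satisfies $|r|_*\to0$ on the whole cell. Fix $\rho>0$. Since $\|2\operatorname{sech}^2\|_2^2=16/3$, we can choose $s>0$ and a smooth compactly supported $h$ such that

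$$
\|h\|_2=1,\qquad \langle h,2\operatorname{sech}^2\rangle>s,\qquad \frac{s^2}2+\frac{\rho^2}{16}>\frac83 .
$$

Take $K$ so large that $h$ is supported in $(-K,K)$ and $2\operatorname{sech}^2K<\rho$. For each point $y$ of a grid of mesh $\eta$, consider two events.

- The first is $\eta\int h(x)\,\xi_1(y+x)\,dx>s$. Its probability is at most $e^{-s^2/(2\eta^2)}$.
- The second is that $|\eta\int_I\xi_1|>\rho$ for some interval $I$ of length at most 1 within $K\le|x-y|\le L+1$. By the reflection principle, its probability is at most $CL\,e^{-\rho^2/(16\eta^2)}$.

The two events are independent. Summing over the $\mathcal L/\eta$ grid points shows that, with probability tending to one, they occur together at no grid point. By property 2, the first event occurs at the grid point nearest to each centre, so the second does not. Property 2 also controls $|x|\le K+2$. Hence $|r|_*\le2\rho$ on each cell with probability tending to one.

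Each cell is therefore in the weak-pattern limit with $V=2\operatorname{sech}^2x$. By property 3, cutting off the eigenfunction at the ends of the cell produces an exponentially small error. With the gap (5), this gives $\epsilon=|E_i|+O(e^{-cL})$.

From $\phi\to2^{-1/2}\operatorname{sech}x$ we find $m^2\to\pi^2/2$, $\nu\to1/3$ and $S\to\frac2\pi\arctan e^x$. The substitution $t=\pi S$ gives

$$
b\to\frac1{\pi^2}\int_0^\pi\frac{t(\pi-t)}{\sin t}\,dt=\frac{7\zeta(3)}{\pi^2}.
$$

The quantity $u_*L\simeq(\Lambda/\pi^2)(4\epsilon/\eta^2)$ is tight in $(0,\infty)$, so Theorem 2 applies. In the original units,

$$
u_{\rm cr}\simeq|q_0|^{3/2}\,\frac{4\epsilon}{\pi^2}=\frac{2\sigma^2}{\pi^2}\cdot\frac{4\epsilon}{\eta^2},
$$

which proves (11). ∎
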